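\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title[A Bochner type theorem for the Calogero system]
{A Bochner type theorem for the rational quantum Calogero system
with harmonic confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33C52; Secondary 20F55, 37J35, 81R12}
\keywords{multivariable Hermite and Laguerre polynomials, Pieri formulas,
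Calogero system, reflection groups, bispectral problem}

\begin{abstract}
We classify the principal symbols of all integrals of the confined
Calogero system that are compatible with Pieri type recurrences of bounded
length. For an irreducible root system of rank $n\geq 3$ in $\R^n$ there are
only two possibilities. One is the separation into a radial and a spherical
part. The other occurs only in types $B$ and $D$ and is realized by the
multivariable Laguerre polynomials. In particular, for the exceptional root
systems such recurrences allow at most two independent differential
equations. The proof shows that, for any reflection group, the symbol of such
an integral has the same Poisson centralizer as a quartic form, whatever the
order of the integral.
\end{abstract}

\maketitle

\section{Introduction}
Let $R\subset\R^n$ be a reduced root system, not necessarily
crystallographic, with reflection group $W$. We consider the $W$-invariant
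polynomials that are orthogonal for the weight function
\begin{equation}\label{weight}
\Delta(x)=\prod_{\alpha\in R_+}|\alpha\cdot x|^{2g_\alpha}\;e^{-x\cdot x}.
\end{equation}
Multiplied by $\Delta^{1/2}$, they give the eigenfunctions of the rational
Calogero system in a harmonic well \cite{Ca}. The spectrum is highly
degenerate, so the Hamiltonian does not select a basis.

For the symmetric and hyperoctahedral groups there is a distinguished
choice: the multivariable Hermite and Laguerre polynomials of Macdonald and
Lassalle \cite{La1,La2,BF1}. Van Diejen \cite{vD} proved that they share the
three basic properties of their one-variable models. They are orthogonal,
they satisfy $n$ independent differential equations, and they satisfy Pieri
type recurrences with a bounded number of terms. He also related them to
Calogero's separation into a radial and a spherical part. That separation
has the same three properties for every root system, except that it supplies
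only two differential equations and does not single out a basis.

It is natural to ask what else is possible, and above all what happens for
the exceptional root systems. In one variable this is the type of question
answered by Bochner \cite{Bo}. Our main result, Theorem~\ref{main}, is that
at the level of principal symbols the two constructions above are the only
ones in rank at least three. We assume nothing about the number or the order
of the differential operators, their eigenvalues, the labeling of the
eigenspaces, or the form of the recurrence coefficients. As a consequence,
the three properties cannot be combined for $E_6$, $E_7$, $E_8$, $F_4$,
$H_3$ or $H_4$, even after adding extra coordinates. In type $A_\ell$ with
$\ell\geq4$ they can be combined only if the center of mass is retained.

The difficulty is that the operators may have arbitrarily high order. It is
removed by Theorem~\ref{quartic}. A bounded recurrence forces the classical
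flow of the symbol to be trigonometric. We show that the symbol is then a
\emph{polynomial} in the action variables of this flow. A sum of squares of
actions is an invariant quartic form with the same Poisson centralizer, and
invariant quartics can be listed.

For general $W$, R\"osler \cite{Ro} constructed Hermite polynomials starting
from an arbitrary orthogonal basis of homogeneous polynomials. Distinguished
bases have come from Jack polynomials, for the classical groups
\cite{BF2,Du2} and their complex relatives \cite{DO}. Berest and Chalykh
\cite[Section 8]{BC} point out that for the exceptional groups even
Liouville integrability of the confined system does not seem to be known. We
do not decide that question. Our results show that a complete set of
integrals, where it exists, cannot lead to polynomials of the kind found in
\cite{vD}.

The results are stated in Section~\ref{sec2}. Section~\ref{sec3} describes
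the known examples, the role of the hypotheses, and the origin of the
methods. The proofs are in Section~\ref{sec4}, apart from a lemma on
valuations that is placed in an appendix.

\begin{note}
The multiplicities $g_\alpha$ are arbitrary nonnegative numbers, constant on
$W$-orbits. The roots need not span $\R^n$ unless this is stated. We call
$E_6,E_7,E_8,F_4,H_3,H_4$ \emph{exceptional}. We count $G_2$ as dihedral and
identify $C_n$ with $B_n$ and $A_3$ with $D_3$.
\end{note}

\section{Pieri decompositions and their integrals}\label{sec2}

\subsection{Definitions}
Let $\cP=\C[x_1,\ldots,x_n]^W$, with the inner product
$\langle f,h\rangle=\int_{\R^n}f\bar h\,\Delta\,dx$. Let $\cD$ be the ring of
differential operators with rational coefficients. Put $E=x\cdot\partial$,
$\gamma=\sum_{\alpha\in R_+}g_\alpha$ and
\begin{gather*}
L_0=\partial\cdot\partial+\sum_{\alpha\in R_+}
\frac{2g_\alpha}{\alpha\cdot x}\,\alpha\cdot\partial,\\
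L=2E-L_0,\qquad M=E(E+2\gamma+n-2)-(x\cdot x)L_0 .
\end{gather*}
Up to an additive constant and conjugation by $\Delta^{1/2}$, the operator
$L$ is the confined Calogero Hamiltonian. The operator $M$ is its angular
part.

\begin{definition}
A \emph{Pieri decomposition} is an orthogonal direct sum
$\cP=\bigoplus_{\lambda\in\Lambda}\cP_\lambda$, over any index set, such that
\begin{itemize}
\item[P.1] each $\cP_\lambda$ lies in an eigenspace of $L$;
\item[P.2] for each $f\in\cP$ there is a number $N(f)$ such that every
$f\cP_\lambda$ lies in a sum of at most $N(f)$ summands.
\end{itemize}
An \emph{integral} of the decomposition is an operator in $\cD$ that acts as
a scalar on every summand. The \emph{rank} of the decomposition is the
maximal number of algebraically independent integrals. A \emph{Hermite
basis} is a Pieri decomposition of rank $n$ with one-dimensional summands.
\end{definition}

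We use the principal symbol adapted to the oscillator. The degree of a
rational function $a$ is the degree of its numerator minus that of its
denominator. Its leading part $a^{\rm top}$ is the quotient of their top
homogeneous parts. For nonzero $D=\sum_m a_m(x)\partial^m$ we set
\begin{equation*}
\deg D=\max_m(\deg a_m+|m|),\qquad
\sigma(D)=\sum_{\deg a_m+|m|=\deg D}a_m^{\rm top}(x)\,(x+i\xi)^m .
\end{equation*}
The shift by $x$ accounts for the Gaussian in \eqref{weight}. Symbols are
functions on $V=\C^{2n}$, which has coordinates $(x,\xi)$ and bracket
\begin{equation*}
\{f,h\}=X_f(h)=\partial_\xi f\cdot\partial_xh-\partial_xf\cdot\partial_\xi h .
\end{equation*}
The symbols of $L$ and $M$ are the energy and the squared angular momentum,
\begin{equation*}
H=x\cdot x+\xi\cdot\xi,\qquad C=(x\cdot x)(\xi\cdot\xi)-(x\cdot\xi)^2 .
\end{equation*}
We also write $H_j=x_j^2+\xi_j^2$.

\subsection{Classification}

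\begin{theorem}[Classification of symbols]\label{main}
Let $R$ be irreducible of rank $n\geq3$ in $\R^n$. For every Pieri
decomposition one of the following holds.
\begin{itemize}
\item[(a)] The symbols of all integrals are polynomials in $H$ and $C$.
\item[(b)] $R$ is of type $B_n$ or $D_n$, and the symbols of all integrals are
symmetric polynomials in $H_1,\ldots,H_n$.
\end{itemize}
In \emph{(b)} the coordinates are the standard ones. For $D_4$ they are
those of one of the three frames related to the standard one by triality.
\end{theorem}

Both cases occur (Section~\ref{sec3}). The next theorem allows further
components and further coordinates.

\begin{theorem}[Rotational invariance]\label{rot}
Let $U\subset\R^n$ be spanned by an irreducible component of $R$ of rank
$\ell$. Suppose that this component is exceptional, or that it is of type
$A_\ell$ with $\ell\geq4$ and $R$ spans $\R^n$. Then the symbol of every
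integral of every Pieri decomposition is invariant under the orthogonal group
$O(U)$. The rank of the decomposition is at most $n-\ell+2$.
\end{theorem}

\begin{corollary}[Existence of Hermite bases]\label{exist}
{\em i.} If $R$ spans $\R^n$, a Hermite basis exists if and only if every
component of $R$ has rank at most two or is of type $B$ or $D$.

{\em ii.} If $R$ is irreducible and does not span $\R^n$, a Hermite basis
exists if and only if $R$ is not exceptional.
\end{corollary}

\begin{corollary}\label{exact}
Let $R$ be as in Theorem~\ref{main}. If $M$ is an integral of a Pieri
decomposition, then every integral is a polynomial in $L$ and $M$.
\end{corollary}

\subsection{Reduction to degree four}
These results rest on the following theorem, which holds for every $R$. An
integral is called \emph{symmetric} if its eigenvalues are real.

\begin{theorem}[Quartic reduction]\label{quartic}
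Let $b$ be the symbol of a symmetric integral of a Pieri decomposition, and
suppose that $b$ is not constant. There is a real $W$-invariant quartic form
$Q$ on $V$ with the following properties.
\begin{itemize}
\item[(i)] For every polynomial $h$ on $V$ we have $\{b,h\}=0$ if and only if
$\{Q,h\}=0$.
\item[(ii)] No complex trajectory of $X_Q$ escapes to infinity in finite
time.
\end{itemize}
\end{theorem}

\section{Comments}\label{sec3}

\subsection{Dunkl's spherical harmonics}\label{sec3.1}
Let $n\geq2$, and let $\mathcal H_l$ be the space of homogeneous invariants
of degree $l$ annihilated by $L_0$. By Dunkl's theory \cite{Du1} (see also
\cite[Section 3.3]{vD} and \cite{FLP}), $\cP$ is the orthogonal sum of the
spaces
\begin{equation*}
\cP_{j,l}=\mathcal L_j^{(l+\gamma+n/2-1)}(x\cdot x)\,\mathcal H_l ,
\end{equation*}
where $\mathcal L_j^{(a)}$ is a Laguerre polynomial. On $\cP_{j,l}$ the
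operators $L$ and $M$ act by $2(2j+l)$ and $l(l+2\gamma+n-2)$.

Multiplication by $f$ raises each of $l$ and $2j+l$ by at most $\deg f$. Its
adjoint is multiplication by $\bar f$, so it also lowers them by at most
$\deg f$. This is therefore a Pieri decomposition, and it realizes case (a)
of Theorem~\ref{main}. For a dihedral group on $\R^2$ we have
$\dim\mathcal H_l\leq1$, so it is a Hermite basis.

\subsection{The classical families}\label{sec3.2}
By \cite[Theorems 2.1, 2.3 and 2.8]{vD}, the multivariable Hermite
polynomials form a Hermite basis for $S_n$ acting on $\R^n$. The
multivariable Laguerre polynomials $p_\lambda(x;g_1)$ form one for $B_n$.
Here $g_1$ is the multiplicity of the coordinate hyperplanes. The case $n=1$
is included. Products of Hermite bases are Hermite bases for orthogonal
sums.

Type $D_n$ is also known (cf.\ \cite{Du2}); we recall the verification. Put
$\pi=x_1\cdots x_n$. The polynomials $p_\lambda(x;0)$ and
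$\pi p_\lambda(x;1)$ together form an orthogonal basis $P_\kappa$ of $\cP$.
It is indexed by the partitions $\kappa$ whose $n$ parts have equal parity.
It is triangular with respect to the symmetric monomials $m_\kappa$, for the
order $\leq$ that compares all partial sums. If
$\langle m_\nu P_\kappa,P_\rho\rangle\neq0$, then $\rho\leq\kappa+\nu$ and
$\kappa\leq\rho+\nu$. This gives P.2.

For the differential equations, note that $L=e^{-L_0/4}\,2E\,e^{L_0/4}$.
Hence $p_\lambda(x;0)=e^{-L_0/4}J_\lambda$, where the top homogeneous part
$J_\lambda$ is the Jack polynomial in $x_1^2,\ldots,x_n^2$ \cite{La1}. Let $D$
be one of the $n$ operators of \cite{vD} at $g_1=0$, and let $S$ be its
homogeneous component of degree zero. Comparing homogeneous components gives
$D=e^{-\operatorname{ad}L_0/4}S$ and
$SJ_\lambda=\varepsilon(\lambda)J_\lambda$, where $\varepsilon$ is a
polynomial.

Since $\pi^{2s}J_\lambda=J_{\lambda+(s,\ldots,s)}$, the function
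$\pi^{2s}J_\lambda$ is an eigenfunction of $S$ for all $s\in\mathbb N$. By
polynomial dependence on $s$ this remains true for $s=1/2$. Finally,
conjugation by $\pi$ changes $g_1=0$ into $g_1=1$ in $L_0$. So
$\pi p_\lambda(x;1)=e^{-L_0/4}(\pi J_\lambda)$ is an eigenfunction of $D$ as
well.

Sections~\ref{sec3.1} and \ref{sec3.2} contain all the existence statements
of Corollary~\ref{exist}.

\subsection{Liouville integrability}\label{sec3.3}
Commuting operators alone do not suffice for our conclusions, as two simple
examples show.

For $H_3$, the Dunkl angular momenta commute with $L$ and $M$ \cite{FH}. A
symmetrized icosahedral sextic in them gives a third independent symmetric
operator. The three operators have an orthogonal joint eigenbasis. By
Theorem~\ref{main} this basis violates P.2.

Next let $R$ be arbitrary, and add one coordinate $x_0$ on which $W$ acts
trivially. Let $f_1,\ldots,f_n$ be basic invariants in the original
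coordinates, of degrees $d_j$, and let $T$ be the vector of Dunkl operators.
The creation operators $f_j(2x-T)$ act on invariants as commuting
differential operators $B_j$, with $[L,B_j]=2d_jB_j$ (cf.\ \cite{He,FLP}).
Since $[L,\partial_0]=-2\partial_0$, the $n+1$ operators
$L,B_1\partial_0^{d_1},\ldots,B_n\partial_0^{d_n}$ commute. Their symbols are
algebraically independent. The enlarged system is thus Liouville integrable
in the algebraic sense, for every $W$. However, the new operators are
locally nilpotent on polynomials and have no eigenbasis.

\subsection{Notes}
{\em i. Scope.} Theorem~\ref{main} determines principal symbols. Outside the
setting of Corollary~\ref{exact} we do not determine the lower order terms of
the integrals. The bound on the rank and Corollary~\ref{exist} are not
affected by this limitation.

{\em ii. The ad-condition.} That bispectrality forces a relation among
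iterated commutators is due to Duistermaat and Gr\"unbaum \cite{DG}. See
\cite{BGZ} for recent versions and \cite{CS} for the one-variable
Bochner--Krall problem. Lemma~\ref{adlem} is a variant that uses only the
number of terms in the recurrence.

{\em iii. Action variables.} The structure found in Sections~\ref{sec4.3} and
\ref{sec4.4} consists of algebraic tori over the quotient of a vector space
by a finite group. It is modeled on the integrable system carried by a
Coulomb branch \cite{BFN}. There this structure is part of the construction,
whereas here it has to be deduced. Testing a homogeneous system on scale
invariant solutions, as in Lemma~\ref{test}, is a classical device of the
Kowalevski method \cite{Yo}.

\section{Proofs}\label{sec4}
We fix a Pieri decomposition and denote its algebra of integrals by
$\Gamma$.

\subsection{Symbols of integrals}\label{sec4.1}
The symbol is multiplicative. The commutator $[D,D']$ has degree at most
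$\deg D+\deg D'-2$, and its symbol in that degree is
$-i\{\sigma(D),\sigma(D')\}$. Let $D^*$ be the formal adjoint with respect to
$\Delta$. Since $\partial_j^*=-\partial_j-\partial_j\log\Delta$ has symbol
$x_j-i\xi_j$, the symbol of $D^*$ is the complex conjugate of $\sigma(D)$.

Basic invariants are local coordinates at a generic point. Hence an operator
in $\cD$ that annihilates $\cP$ is zero. In particular, integrals commute
with each other and with $W$.

\begin{lemma}\label{symlem}
The symbols of integrals are $W$-invariant homogeneous polynomials of even
degree that Poisson commute. Their nonzero real and imaginary parts are
symbols of symmetric integrals. If the decomposition has rank at least $r$,
then $r$ of the symbols are algebraically independent.
\end{lemma}

\begin{proof}
Let $D\in\Gamma$ have symbol $b$. Then $\{H,b\}=0$, so $b$ is invariant under
the flow of $H$. This flow contains the map $(x,\xi)\mapsto(\xi,-x)$ and its
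square $-1$. As $b$ is a polynomial in $\xi$, it follows that $b$ is also a
polynomial in $x$, and that it has even degree.

Let $D^\dagger$ act on each summand by the conjugate of the eigenvalue of
$D$. Choose a nonzero real $q\in\cP$ that is divisible by all the linear
forms $\alpha\cdot x$ and by the denominators of the coefficients of $D$. For
$f\in q^k\cP$ with $k$ large, integration by parts gives
$\langle Df,h\rangle=\langle f,D^*h\rangle$ for all $h\in\cP$. So the
invariant rational function $u=D^*h-D^\dagger h$ is orthogonal to $q^k\cP$.
Taking $f=q^{2k'}u$ with $k'$ large gives $u=0$. Thus $D^*\in\Gamma$, and
$(D+D^*)/2$ and $(D-D^*)/2i$ are symmetric integrals.

Finally, suppose $\Gamma$ contains $r$ algebraically independent elements.
The space of integrals of degree at most $d$ then has dimension at least
$cd^r$ for some $c>0$. The span of their symbols has the same dimension. So
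the symbols of degree at most $d$ have at least $cd^r$ distinct leading
exponents for the lexicographic order. For large $d$ these exponents cannot
all lie in one subspace of dimension $r-1$. Polynomials with linearly
independent leading exponents are algebraically independent.
\end{proof}

\subsection{From recurrences to trigonometric flows}\label{sec4.2}
Until the end of Section~\ref{sec4.4}, $D$ is a symmetric integral whose
symbol $b$ has degree $2d>0$, and $X=X_b$. Let $f_1,\ldots,f_n$ be real
homogeneous basic invariants, and put
\begin{equation*}
\Phi=\{f_1(x),\ldots,f_n(x),f_1(\xi),\ldots,f_n(\xi)\}.
\end{equation*}
This set is a transcendence basis of $\C(V)$, and it defines a proper map
$V\to\C^{2n}$.

\begin{lemma}\label{adlem}
For each $\varphi\in\Phi$ there is a monic polynomial $p$ with
$p(X)\varphi=0$ whose coefficients are rational first integrals of $X$.
\end{lemma}

\begin{proof}
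The map $(x,\xi)\mapsto(\xi,-x)$ preserves $X$, so we may take
$\varphi=f(x)$. Put $N=N(f)$ and $T_j=(\operatorname{ad}D)^jf$. Let
$\varepsilon_\lambda$ be the eigenvalue of $D$ on $\cP_\lambda$. For
$P\in\cP_\lambda$ we have
\begin{equation*}
T_jP=\sum_\mu(\varepsilon_\mu-\varepsilon_\lambda)^j\,(fP)_\mu ,
\end{equation*}
where $(fP)_\mu$ is the component in $\cP_\mu$. At most $N$ terms occur.
Hence there are numbers $c_0,\ldots,c_N$, depending on $\lambda$ and with
$c_N=1$, such that
\begin{equation}\label{ad}
\sum_{j=0}^Nc_jT_{l+j}P=0\qquad\text{for all }l\geq0 .
\end{equation}

The ring $\cD$ is a Noetherian domain, so it has a skew field of fractions.
Any $N+1$ vectors in $\cD^N$ are therefore left linearly dependent. Choose
$A_0,\ldots,A_N\in\cD$, not all zero, with
\begin{equation}\label{null}
\sum_{l=0}^NA_lT_{l+j}=0\qquad\text{for }j=0,\ldots,N-1 .
\end{equation}
By \eqref{ad}, the operator $\sum_lA_lT_{l+N}$ annihilates every
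$\cP_\lambda$. So \eqref{null} holds for $j=N$ too.

Now $T_j$ has degree at most $\deg f+j(2d-2)$, and its symbol in that degree
is $(-i)^jX^j\varphi$. In \eqref{null}, retain the indices $l$ for which
$\deg A_l+l(2d-2)$ is maximal, and pass to symbols. This yields a nonzero
left null vector of the matrix $(X^{l+j}\varphi)_{0\leq l,j\leq N}$. That
matrix is the Wronskian matrix of $\varphi,X\varphi,\ldots,X^N\varphi$ in the
differential field $(\C(V),X)$. These elements are therefore linearly
dependent over its field of constants.
\end{proof}

Let $p_\varphi$ be the polynomial of least degree $s$ in Lemma~\ref{adlem}.
By uniqueness, its coefficients are real and lie in $K=\C(V)^W$. By
minimality, the determinant $\det(X^{l+j}\varphi)_{0\leq l,j<s}$ is not zero.

Take a real point at which this determinant does not vanish and the
coefficients of $p_\varphi$ are regular. The real trajectory through it stays
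on a level set of $H$. Along it, $\varphi$ is thus a bounded analytic
function on $\R$. Its minimal differential equation with constant
coefficients is given by the specialization of $p_\varphi$. Consequently:
\begin{equation}\label{roots}
\text{at generic real points, the roots of $p_\varphi$ are simple and purely
imaginary.}
\end{equation}

\subsection{Action variables}\label{sec4.3}
Let $\Kb$ be an algebraic closure of $\C(V)$. The bracket, the derivation $X$
and the derivation $\cE=\frac12(x\cdot\partial_x+\xi\cdot\partial_\xi)$
extend uniquely to $\Kb$. Let $Z$ be the kernel of $X$ in $\Kb$. It is an
algebraically closed field that is closed under the bracket. It is stable
under $\cE$, because $[\cE,X]=(d-1)X$.

By \eqref{roots} each $\varphi\in\Phi$ decomposes in $\Kb$ as
\begin{equation}\label{fourier}
\varphi=\sum_{p_\varphi(\omega)=0}\varphi_\omega,\qquad
X\varphi_\omega=\omega\varphi_\omega,\qquad\varphi_\omega\neq0 .
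\end{equation}
Let $\Omega\subset Z$ be the $\Q$-span of all these roots. Choose a basis
$\omega_1,\ldots,\omega_r$ of $\Omega$ among the roots, and let
$y_1,\ldots,y_r$ be corresponding eigenvectors.

The monomials $y^m$ have distinct eigenvalues, so the $y_j$ are algebraically
independent over $Z$. Each $\varphi_\omega$ has a power in some $Zy^m$ with
$m\in\mathbb Z^r$. Hence $\Kb$ is algebraic over $Z(y)$. We embed $Z(y)$ in
the field of iterated Laurent series in $y_1,\ldots,y_r$, on which $X$ acts
termwise. This gives the following fact:
\begin{equation}\label{secular}
\text{if $u\in\Kb$ and $Xu\in Z$, then $u\in Z$.}
\end{equation}
Indeed, after taking a normalized trace, which does not change $Xu$, we may
assume $u\in Z(y)$. The constant term of the series $Xu$ is then zero.

Let $\theta_j$ be the derivation of $\Kb$ over $Z$ with
$\theta_jy_l=\delta_{jl}y_l$. It acts by $m_j$ on every eigenvector of $X$
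with eigenvalue $\sum_lm_l\omega_l$, where $m\in\Q^r$. Moreover
$X=\sum_j\omega_j\theta_j$.

\begin{lemma}\label{actlem}
There are unique $I_1,\ldots,I_r\in\Kb$ with $X_{I_j}=\theta_j$ and
$\cE I_j=I_j$. They lie in $Z$, they are algebraically independent over $\C$,
and
\begin{equation}\label{db}
db=\sum_j\omega_j\,dI_j .
\end{equation}
\end{lemma}

\begin{proof}
For $c\in Z$ the Jacobi identity gives $X(\{c,y_j\}/y_j)=\{c,\omega_j\}$,
which lies in $Z$. By \eqref{secular}, $\{c,y_j\}\in Zy_j$. Next,
\begin{align*}
X\Bigl(\frac{\{y_j,y_l\}}{y_jy_l}\Bigr)
&=\frac{\{\omega_j,y_l\}}{y_l}-\frac{\{\omega_l,y_j\}}{y_j},&
X\Bigl(\frac{\cE y_j}{y_j}\Bigr)&=\cE\omega_j-(d-1)\omega_j .
\end{align*}
Both right-hand sides lie in $Z$. Hence $\{y_j,y_l\}\in Zy_jy_l$ and
$\cE y_j\in Zy_j$.

It follows that $\theta_j$ is a derivation of the bracket and commutes with
$\cE$. It suffices to check this on $Z$ and the $y_l$, where it is now clear.
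The first property says that the form
$\theta_j(x)\cdot d\xi-\theta_j(\xi)\cdot dx$ is closed. The second says that
this form is homogeneous. By Euler's formula it is the differential of
\begin{equation}\label{action}
I_j=\tfrac12\bigl(\xi\cdot\theta_j(x)-x\cdot\theta_j(\xi)\bigr).
\end{equation}
So $X_{I_j}=\theta_j$ and $\cE I_j=I_j$, and these conditions determine
$I_j$. We have $XI_j=-\theta_jb=0$. The $dI_j$ are linearly independent
because the $\theta_j$ are. Finally, \eqref{db} restates
$X=\sum_j\omega_j\theta_j$.
\end{proof}

Let $K'=K(\Omega)$, the splitting field of the $p_\varphi$ over $K$, and let
$G=\operatorname{Gal}(K'/K)$. Automorphisms of $\Kb$ over $K$ preserve the
bracket, $X$ and $\cE$. They act $\Q$-linearly on $\Omega$, and by the dual
representation on the $\Q$-span of the $\theta_j$. By Lemma~\ref{actlem} they
act in the same way on $\ft=\sum_j\Q I_j$. Thus $I_j\in K'$, and $G$ acts
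faithfully on $\ft$.

Let $F'$ be the algebraic closure of $\C(I_1,\ldots,I_r)$ in $K'$. It is a
finite extension of that field and lies in $Z$. It is stable under $G$ and
under the derivations $\partial_j=\partial/\partial I_j$. (From here on
$\partial_j$ has only this meaning.) Put $F=F'^G=F'\cap K$. By \eqref{db} we
have $b\in F$ and $\partial_jb=\omega_j$. For $h\in F'$ the chain rule gives
\begin{equation}\label{chain}
X_h=\sum_j(\partial_jh)\,\theta_j .
\end{equation}

\subsection{Polynomiality and the quartic form}\label{sec4.4}

\begin{lemma}\label{polylem}
All derivatives $\partial^\beta b$ are integral over $\C[V]$, and $b$ is a
homogeneous polynomial of degree $d$ in $I_1,\ldots,I_r$.
\end{lemma}

\begin{proof}
Let $v$ be a valuation of $\Kb$ that extends the order of vanishing along an
irreducible hypersurface of $V$. An element is integral over $\C[V]$ exactly
when all such $v$ are nonnegative on it. Let $\cO$ be the valuation ring of
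$v$ in $F'$. It is either $F'$ or a discrete valuation ring.

We first show that $\partial_j(\cO\cap F)\subset\cO$. Let $h\in\cO\cap F$.
This is a rational function on $V$ without a pole along the hypersurface.
Hence $v(X_h^s\varphi)\geq0$ for all $s\geq0$ and all $\varphi\in\Phi$.

Choose $\varphi$ such that $\omega_j$ is a root of $p_\varphi$. By
\eqref{chain}, the terms of \eqref{fourier} are eigenvectors of $X_h$ with
eigenvalues in $Z$, and the eigenvalue of $\varphi_{\omega_j}$ is
$a=\partial_jh$. Let $\psi$ be the sum of the terms with eigenvalue $a$. It
is nonzero, because its terms have distinct eigenvalues for $X$. Writing $a'$
for the other eigenvalues of $X_h$ that occur, we have
\begin{equation*}
a^s\psi=\prod_{a'}\frac{X_h-a'}{a-a'}\;X_h^s\varphi .
\end{equation*}
The valuation of the right-hand side is bounded below independently of $s$.
Hence $v(a)\geq0$, as claimed.

By Lemma~A of the appendix it follows that $\partial_j\cO\subset\cO$. Since
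$b\in\cO$, all the $\partial^\beta b$ lie in $\cO$. They are therefore
integral over $\C[V]$.

On $F'$ we have $\cE=\sum_jI_j\partial_j$, so
$\cE\,\partial^\beta b=(d-|\beta|)\,\partial^\beta b$. Suppose $|\beta|>d$.
The lower coefficients of the minimal polynomial of $\partial^\beta b$ over
$\C(V)$ are then homogeneous polynomials of negative degree, so they vanish.
Thus $\partial^\beta b=0$ for $|\beta|>d$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quartic}]
\emph{Reality.} Realize the roots of all the $p_\varphi$ as holomorphic germs
at a generic real point. By \eqref{roots}, complex conjugation of germs fixes
$x$ and $\xi$ and sends each root to its negative. It extends to an
automorphism $\tau$ of $\Kb$ that commutes with $X$ and acts as $-1$ on
$\Omega$. So $\tau\theta_j\tau^{-1}=-\theta_j$, and $\tau I_j=-I_j$ by
\eqref{action}. Since $\tau b=b$, Lemma~\ref{polylem} shows that $b$ is a
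form of degree $d$ with \emph{real} coefficients in the variables $iI_j$.

\emph{Construction of $Q$.} Let $\mathfrak u$ be the real span of the
derivatives of order $d-1$ of this form. It is a $G$-stable space of real
linear forms in the $iI_j$. Its elements are integral over $\C[V]$. Choose a
basis $u_1,\ldots,u_k$ of $\mathfrak u$ and put
\begin{equation*}
Q=\sum_{\rho\in G}\sum_{l=1}^k(\rho u_l)^2 .
\end{equation*}
Then $Q$ lies in $K$ and is integral over $\C[V]$, so it is a $W$-invariant
polynomial. It is a real quartic form, because $\tau Q=Q$ and $\cE Q=2Q$.

For $m\in\Q^r\setminus\{0\}$ put $\partial_m=\sum_jm_j\partial_j$. We have
$\partial_mb=\sum_jm_j\omega_j\neq0$, so $\partial_mu_l\neq0$ for some $l$.
As a quadratic form in the $iI_j$, $Q$ is a sum of squares of real linear
forms that includes $u_l^2$. Therefore
\begin{equation}\label{nondeg}
\partial_mQ\neq0\qquad\text{for all }m\in\Q^r\setminus\{0\}.
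\end{equation}

\emph{Property} (i). By \eqref{chain}, $X_Q$ vanishes on $Z$ and
$X_Qy^m=(\partial_mQ)y^m$. By \eqref{nondeg} and Laurent expansion, the kernel
of $X_Q$ in $Z(y)$ is $Z$. If $X_Qh=0$ with $h\in\Kb$, then $X_Q$ annihilates
the coefficients of the minimal polynomial of $h$ over $Z(y)$. So $h$ is
algebraic over $Z$, and $h\in Z$. Thus $X_Q$ and $X$ have the same kernel.

\emph{Property} (ii). By \eqref{fourier}, each $\varphi\in\Phi$ is a finite
sum of eigenvectors of $X_Q$ with eigenvalues in $Z$. So the polynomial
$\det(X_Q^{l+j}\varphi)_{0\leq l,j\leq s}$ vanishes identically for some $s$.
Along any local complex trajectory, $\varphi$ then satisfies a nontrivial
linear differential equation with constant coefficients. It thus extends to
an entire function of time. Since $\Phi$ defines a proper map, the trajectory
stays bounded for bounded time.
\end{proof}

\subsection{Invariant quartics}\label{sec4.5}
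We now use the coordinates $z=x+i\xi$ and $w=x-i\xi$. In them
\begin{equation*}
H=z\cdot w,\qquad H_j=z_jw_j,\qquad (z\cdot z)(w\cdot w)=H^2-4C,
\end{equation*}
and the equations of motion of $Q$ are $\dot z=-2i\,\partial_wQ$ and
$\dot w=2i\,\partial_zQ$. The form $Q$ of Theorem~\ref{quartic} commutes with
$H$, by (i). So it has bidegree $(2,2)$ in $(z,w)$.

\begin{lemma}\label{invlem}
Let $W$ be an irreducible reflection group on $U$, with $\dim U\geq3$. The
$W$-invariant polynomials of degree at most four in $(z,w)\in U_\C\times U_\C$
are spanned by the $O(U)$-invariant ones and by the polarizations of the
basic invariants of degrees three and four.
\end{lemma}

\begin{proof}
By the Cauchy formula, the forms of degree $k$ make up
$\bigoplus_\mu S_\mu U_\C\otimes S_\mu\C^2$, where $\mu$ runs over the
partitions of $k$ with at most two rows. The term $\mu=(k)$ gives
polarizations of invariants of a single vector.

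Next, $S_{(k-1)}\otimes S_{(1)}=S_{(k)}\oplus S_{(k-1,1)}$. The equivariant
polynomial vector fields form a free module over the invariants, with basis
the gradients of the basic invariants \cite{So}. Those of degree at most
three are combinations of $x$, $(x\cdot x)x$ and the gradients of the basic
invariants of degrees three and four. All of these are gradients. So
$S_{(k-1,1)}U_\C$ has no invariants for $k\leq4$.

Finally, $S_{(2,2)}U_\C\subset\Lambda^2U_\C\otimes\Lambda^2U_\C$, and
$\Lambda^2U_\C$ is irreducible by Steinberg's theorem
\cite[Theorem 5.1.4]{GP}. So $\mu=(2,2)$ contributes only the Gram
determinant of $z$ and $w$, which is $O(U)$-invariant.
\end{proof}

\begin{lemma}\label{test}
Let $Q$ have bidegree $(2,2)$ and satisfy \emph{(ii)} of
Theorem~\ref{quartic}. Let the plane $\Pi\subset\R^n$, with orthonormal basis
$u,v$, be the fixed space of a group of orthogonal maps that preserve $Q$.
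Then the binary quartic
\begin{equation*}
q(s,t)=Q(su+tv,\,-tu+sv)
\end{equation*}
has no simple linear factor.
\end{lemma}

\begin{proof}
The subspace $\Pi_\C\times\Pi_\C$ is invariant under $X_Q$, so we may restrict
to it. For $z=su+tv$ write $z^\perp=-tu+sv$. Suppose that $q$ has a simple
zero at $z_0\neq0$, and put $w_0=z_0^\perp$.

At the point $(z_0,w_0)$, Euler's identity gives
$z_0\cdot\partial_zQ=w_0\cdot\partial_wQ=0$. In dimension two this means that
$\partial_wQ=az_0$ and $\partial_zQ=a'w_0$ for some scalars $a,a'$. The
differential of $q$ at $z_0$ is then $(a'-a)\,w_0\cdot dz$, so $a\neq a'$.

The curve $(z,w)=(\zeta z_0,\eta w_0)$ is a trajectory when
$\dot\zeta=-2ia\zeta^2\eta$ and $\dot\eta=2ia'\zeta\eta^2$. The product
$\chi=\zeta\eta$ then satisfies $\dot\chi=2i(a'-a)\chi^2$. It becomes infinite
in finite complex time, contrary to (ii).
\end{proof}

We shall combine Lemma~\ref{test} with an elementary fact. If
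\begin{equation}\label{binary}
q=c\,(s^2-t^2)^2+c's^2t^2
\end{equation}
has no simple linear factor, then $c=0$, $c'=0$ or $c'=4c$. Indeed, otherwise
$q$ is a quadratic form in $(s^2,t^2)$ with two distinct roots, both finite
and nonzero.

\begin{lemma}\label{list}
Let $R$ be irreducible of rank $n\geq3$ in $\R^n$. Let $Q$ be a $W$-invariant
form of bidegree $(2,2)$ that satisfies \emph{(ii)} of Theorem~\ref{quartic}.
Then either $Q$ is $O(n)$-invariant, or $R$ is of type $B_n$ or $D_n$ and
$Q=a_0H^2+a_2\sum_jH_j^2$ with $a_2\neq0$, in coordinates as in
Theorem~\ref{main}.
\end{lemma}

\begin{proof}
The exceptional groups have no basic invariants of degree three or four. For
them the claim follows from Lemma~\ref{invlem}.

In types $A$, $B$ and $D$, other than $D_4$, there is exactly one basic
invariant of degree four, namely $\sum_jx_j^4$. Here $A_n$ is realized in the
hyperplane $\sum_jx_j=0$ of $\R^m$, with $m=n+1$. So
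\begin{equation*}
Q=a_0H^2+a_1(z\cdot z)(w\cdot w)+a_2\sum_jz_j^2w_j^2 ,
\end{equation*}
and we may assume $a_2\neq0$. For each plane used below we have
$\sum_ju_jv_j(v_j^2-u_j^2)=0$. Then $q$ has the form \eqref{binary} with
\begin{equation*}
c=a_1+a_2A,\quad c'=4a_1+a_2B,\qquad
A=\sum_ju_j^2v_j^2,\quad B=\sum_j(u_j^2-v_j^2)^2 .
\end{equation*}
Hence
\begin{equation}\label{alt}
-a_1/a_2\in\{A,\;B/4\}\qquad\text{whenever }B\neq4A .
\end{equation}

\emph{Types $B_n$ and $D_n$, other than $D_4$.} The form $Q$ is invariant under
all signed permutations. The plane with $u=e_1$ and $v=e_2$ gives
$(A,B)=(0,2)$. The plane with $u=e_1$ and $v=(e_2+e_3)/\sqrt2$ gives
$(A,B)=(0,3/2)$. By \eqref{alt}, $a_1=0$.

\emph{Type $A_n$ with $m=n+1\geq5$.} The fixed plane of the map $-(12)(34)$ has
the basis $u=(e_1-e_2)/\sqrt2$, $v=(e_3-e_4)/\sqrt2$. It gives $(A,B)=(0,1)$.
The fixed plane of the permutations of the last $m-2$ coordinates has the
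same $u$, together with
\begin{equation*}
v=\frac{(m-2,\,m-2,\,-2,\ldots,-2)}{\sqrt{2m(m-2)}}.
\end{equation*}
It gives $A=(m-2)/(2m)$ and $B=2/(m(m-2))$. By \eqref{alt}, the number
$-a_1/a_2$ lies in both of the sets
\begin{equation*}
\Bigl\{0,\;\frac14\Bigr\}\qquad\text{and}\qquad
\Bigl\{\frac{m-2}{2m},\;\frac1{2m(m-2)}\Bigr\}.
\end{equation*}
For $m\geq5$ these sets are disjoint. So $a_2\neq0$ is impossible.

\emph{Type $D_4$.} The three frames are the standard one and the two formed,
up to sign, by the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$. Let $Q_k$ be the
form $\sum_jH_j^2$ written in the $k$th frame, and consider
\begin{equation*}
Q=a_0H^2+c_1Q_1+c_2Q_2+c_3Q_3 .
\end{equation*}
The plane spanned by $e_1,e_2$ is the fixed space of an element of $W$. It
gives
\begin{equation*}
q=\tfrac14(c_2+c_3)(s^2-t^2)^2+2c_1s^2t^2 .
\end{equation*}
By triality, the coordinate planes of the other two frames give the same
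formula with the indices permuted. In particular $H^2,Q_1,Q_2,Q_3$ are
linearly independent. By Lemma~\ref{invlem} the invariants of bidegree
$(2,2)$ form a space of dimension four, so $Q$ does have this form.

For each index $k$, with $k',k''$ the other two, we obtain
\begin{equation*}
c_k=0,\qquad\text{or}\qquad c_{k'}+c_{k''}=0,\qquad\text{or}\qquad
2c_k=c_{k'}+c_{k''} .
\end{equation*}
If $c_1=0$, the conditions for $k=2,3$ force $c_2c_3=0$. Suppose now that no
$c_k$ vanishes. The second alternative cannot hold for two indices: the
coefficients would be proportional to a permutation of $(1,1,-1)$, which
violates the remaining condition. So the third alternative holds for two
indices, and $c_1=c_2=c_3$.

Thus either at most one $c_k$ is nonzero, or all three are equal. In the
latter case $q=\frac12c_1(s^2+t^2)^2$ on all three planes. Then
$Q-\frac12c_1(z\cdot z)(w\cdot w)$ is a multiple of $H^2$, and $Q$ is
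$O(4)$-invariant.
\end{proof}

\subsection{Conclusion of the proofs}\label{sec4.6}
We use the first fundamental theorem of invariant theory \cite{We}. If
$\dim U\geq3$, the $SO(U)$-invariants of two vectors in $U$ are generated by
their three inner products. In particular they are $O(U)$-invariant.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $b$ be the nonconstant symbol of a symmetric integral, and let $Q$ be
given by Theorem~\ref{quartic}.

Suppose first that $Q$ is $O(n)$-invariant. The angular momenta
$x_j\xi_l-x_l\xi_j$ then commute with $Q$, and hence with $b$. So $b$ is a
polynomial in $z\cdot z$, $z\cdot w$ and $w\cdot w$. Since it commutes with
$H$, it is a polynomial in $H$ and $C$. If this happens for every such $b$,
then (a) holds by Lemma~\ref{symlem}.

Otherwise, by Lemma~\ref{list}, $R$ is of type $B$ or $D$, and some $b$ has
$Q=a_0H^2+a_2\sum_jH_j^2$ with $a_2\neq0$. The symbol $h$ of any integral
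commutes with $b$ and with $H$. So it commutes with $\sum_jH_j^2$.

Write $h=\sum_mh_m$, where $h_m$ collects the monomials $z^\beta w^{\beta'}$
with $\beta-\beta'=m$. The bracket with $\sum_jH_j^2$ multiplies $h_m$ by a
nonzero constant times $\sum_jm_jH_j$. Hence $h=h_0$ is a polynomial in the
$H_j$. It is symmetric because it is $W$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rot}]
Take $b$ and $Q$ as above. Expand $Q$ according to its degree in the
variables belonging to $U$. If the component is exceptional, every term is
$O(U)$-invariant by Lemma~\ref{invlem}.

Now suppose that the component is $A_\ell$ with $\ell\geq4$ and that $R$ spans
$\R^n$. Then $U$ is the fixed space of the reflections in the other
components. So the restriction of $Q$ to $U_\C\times U_\C$ satisfies (ii), and
it is $O(U)$-invariant by Lemma~\ref{list}. There is no term of degree three
in $U$, since the complement of $U$ has no linear invariants. The terms of
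degree at most two in $U$ are $O(U)$-invariant by Lemma~\ref{invlem}.

In both cases the angular momenta of $U$ commute with $Q$, and hence with
$b$. By Lemma~\ref{symlem}, all symbols are $O(U)$-invariant. They are
therefore polynomials in three inner products and in $2(n-\ell)$ canonical
coordinates. These generators define a Poisson space of dimension
$3+2(n-\ell)$ whose bracket has generic rank $2+2(n-\ell)$. Such a space
carries at most $n-\ell+2$ independent functions in involution. The bound on
the rank now follows from Lemma~\ref{symlem}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{exist} and \ref{exact}]
In Theorem~\ref{rot} we have $\ell\geq3$, so the rank is less than $n$. This
gives the nonexistence statements of Corollary~\ref{exist}. The existence
statements were verified in Sections~\ref{sec3.1} and \ref{sec3.2}.

If $M$ is an integral, then case (b) of Theorem~\ref{main} is excluded,
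because $C$ is not a polynomial in the $H_j$. So we can lower the degree of
any integral by subtracting a polynomial in $L$ and $M$. Nonzero integrals
have nonnegative degree, and Corollary~\ref{exact} follows by induction.
\end{proof}

\section*{Appendix: Derivations at a ramified valuation}
A derivation that is regular on a subring usually acquires poles on a
ramified extension. The following lemma says that this does not happen for
the derivations $\partial_j$. The standard facts on inertia groups that we
use can be found in \cite[Chapters I and IV]{Se}.

\begin{lemmaA}
Let $F'$ be a finite extension of $\C(I_1,\ldots,I_r)$, and let
$\partial_j=\partial/\partial I_j$. Let $G$ be a finite group of automorphisms
of $F'$ over $\C$ that preserves $\ft=\sum_j\Q I_j$ and acts faithfully on it.
Put $F=F'^G$. Let $\cO\supset\C$ be a discrete valuation ring of $F'$. If
$\partial_j(\cO\cap F)\subset\cO$, then $\partial_j\cO\subset\cO$.
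\end{lemmaA}

\begin{proof}
Write $\partial=\partial_j$, and let $v$ be the normalized valuation of $\cO$.
The residue field has characteristic zero, so the inertia group of $v$ in $G$
is cyclic. Let $\rho$ be a generator, of order $e$. It acts trivially on the
residue field. There is a uniformizer $t$ with $\rho t=\zeta t$, where $\zeta$
is a primitive $e$th root of unity. With $\cO_1=\cO^\rho$ we have
\begin{equation*}
\cO=\bigoplus_{0\leq k<e}\cO_1t^k,\qquad t^e\in\cO_1 .
\end{equation*}
The ring $\cO_1$ is unramified over $\cO\cap F$, so its module of relative
differentials vanishes. The derivation $\cO_1\to F'/\cO$ induced by $\partial$
is therefore zero. In other words $\partial\cO_1\subset\cO$. It remains to
show that $\partial t\in\cO$.

Suppose instead that $v(\partial t)=-s<0$. Since
$et^{e-1}\partial t=\partial(t^e)\in\cO$, we have $1\leq s\leq e-1$. Moreover
$v(\partial c)\geq-s$ for all $c\in\cO$. Writing a nonzero $h\in F'$ as a unit
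times a power of $t$, we obtain
\begin{equation*}
v(\partial h)=v(h)-s-1\qquad\text{whenever }v(h)\neq0 .
\end{equation*}

Apply this to a nonzero $I\in\ft_\C=\sum_l\C I_l$, for which $\partial I$ is a
complex number. If $v(I)\neq0$, then $\partial I\neq0$ and $v(I)=s+1$. Hence
$\ft_\C\subset\cO$. Also $\partial$ is injective on the subspace $\ft_+$ of
elements of $\ft_\C$ with positive valuation, so $\dim\ft_+\leq1$.

Since $\rho$ acts trivially on the residue field,
$(\rho-1)\ft_\C\subset\ft_+$. Now $\rho\neq1$, because $e\geq s+1\geq2$. So
$\ft_+$ is a line, and $\rho$ has exactly one eigenvalue different from $1$,
which it takes on $\ft_+$. The trace of $\rho$ is rational, so this root of
unity is $-1$. By faithfulness $e=2$, and then $s=1$.

A nonzero $I\in\ft_+$ thus has valuation $2$. This gives
$\rho I/I\equiv\zeta^2=1$ modulo $t$, which contradicts $\rho I=-I$.
\end{proof}

\begin{thebibliography}{BGZ}

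\bibitem[BF1]{BF1} T. H. Baker and P. J. Forrester, {\em The
Calogero--Sutherland model and generalized classical polynomials}, Commun.
Math. Phys. {\bf 188} (1997), 175--216.

\bibitem[BF2]{BF2} \bysame, {\em Nonsymmetric Jack polynomials and integral
kernels}, Duke Math. J. {\bf 95} (1998), 1--50.

\bibitem[BC]{BC} Yu. Berest and O. Chalykh, {\em Deformed Calogero--Moser
operators and ideals of rational Cherednik algebras}, arXiv:2002.08691.

\bibitem[Bo]{Bo} S. Bochner, {\em \"Uber Sturm--Liouvillesche
Polynomsysteme}, Math. Z. {\bf 29} (1929), 730--736.

\bibitem[BGZ]{BGZ} I. Bono Parisi, F. A. Gr\"unbaum, and I. Zurri\'an,
{\em Ad-conditions for higher-order recurrences: Dunkl and matrix-valued
settings}, arXiv:2611.00219.

\bibitem[BFN]{BFN} A. Braverman, M. Finkelberg, and H. Nakajima, {\em Towards
a mathematical definition of Coulomb branches of $3$-dimensional
$\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. {\bf 22} (2018),
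1071--1147.

\bibitem[Ca]{Ca} F. Calogero, {\em Solution of the one-dimensional $N$-body
problems with quadratic and/or inversely quadratic pair potentials}, J. Math.
Phys. {\bf 12} (1971), 419--436.

\bibitem[CS]{CS} K. Castillo and B. Shapiro, {\em The solution of the
Bochner--Krall problem}, arXiv:2611.11742.

\bibitem[vD]{vD} J. F. van Diejen, {\em Confluent hypergeometric orthogonal
polynomials related to the rational quantum Calogero system with harmonic
confinement}, Commun. Math. Phys. {\bf 188} (1997), 467--497. Theorem numbers
refer to the preprint CRM-2385 (1996).

\bibitem[DG]{DG} J. J. Duistermaat and F. A. Gr\"unbaum, {\em Differential
equations in the spectral parameter}, Commun. Math. Phys. {\bf 103} (1986),
177--240.

\bibitem[Du1]{Du1} C. F. Dunkl, {\em Reflection groups and orthogonal
polynomials on the sphere}, Math. Z. {\bf 197} (1988), 33--60.

\bibitem[Du2]{Du2} \bysame, {\em Orthogonal polynomials of types $A$ and $B$
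and related Calogero models}, Commun. Math. Phys. {\bf 197} (1998), 451--487.

\bibitem[DO]{DO} C. F. Dunkl and E. M. Opdam, {\em Dunkl operators for
complex reflection groups}, Proc. London Math. Soc. {\bf 86} (2003), 70--108.

\bibitem[FH]{FH} M. Feigin and T. Hakobyan, {\em On Dunkl angular momenta
algebra}, arXiv:1409.2480.

\bibitem[FLP]{FLP} M. Feigin, O. Lechtenfeld, and A. P. Polychronakos,
{\em The quantum angular Calogero--Moser model}, arXiv:1305.5841.

\bibitem[GP]{GP} M. Geck and G. Pfeiffer, {\em Characters of finite Coxeter
groups and Iwahori--Hecke algebras}, Clarendon Press, Oxford, 2000.

\bibitem[He]{He} G. J. Heckman, {\em A remark on the Dunkl
differential-difference operators}, in: Harmonic analysis on reductive
groups, Progr. Math., vol. 101, Birkh\"auser, Boston, 1991, pp. 181--191.

\bibitem[La1]{La1} M. Lassalle, {\em Polyn\^omes de Laguerre
g\'en\'eralis\'es}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 312} (1991),
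725--728.

\bibitem[La2]{La2} \bysame, {\em Polyn\^omes de Hermite g\'en\'eralis\'es},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 313} (1991), 579--582.

\bibitem[Ro]{Ro} M. R\"osler, {\em Generalized Hermite polynomials and the
heat equation for Dunkl operators}, Commun. Math. Phys. {\bf 192} (1998),
519--542.

\bibitem[Se]{Se} J.-P. Serre, {\em Local fields}, Springer, New York, 1979.

\bibitem[So]{So} L. Solomon, {\em Invariants of finite reflection groups},
Nagoya Math. J. {\bf 22} (1963), 57--64.

\bibitem[We]{We} H. Weyl, {\em The classical groups}, Princeton University
Press, Princeton, 1939.

\bibitem[Yo]{Yo} H. Yoshida, {\em Necessary condition for the existence of
algebraic first integrals I: Kowalevski's exponents}, Celestial Mech.
{\bf 31} (1983), 363--379.

\end{thebibliography}

\end{document}
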